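# Algorithmic Metatheorems Beyond MSO: Clique-width and the Bell Number Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the hereditary graph classes on which monadic second order logic (MSO) with linear cardinality constraints has fixed-parameter tractable (FPT) model checking.

Knop, Koutecký, Masařík and Toufar extended MSO by global and local cardinality constraints. They gave XP algorithms for treewidth and neighborhood diversity and, for linear constraints, an FPT algorithm for neighborhood diversity. Gima and Otachi later gave an FPT algorithm for vertex integrity.

First, we show that the linear logic is FPT on every hereditary class whose number of graphs on $n$ named vertices grows more slowly than the Bell numbers. This remains true with weights and with constraints on quantified variables. On every other hereditary class the problem is W[1]-hard, already with global constraints alone. The hardness reductions use polynomial advice in general, and no advice for classes with finitely many forbidden induced subgraphs. Second, we solve the non-linear logic in time $f(\|\varphi\|,k)\,n^{O(k\ell)}$ on graphs of clique-width $k$, where $\ell$ is the number of free variables. This exponent is optimal up to a constant factor under the Exponential Time Hypothesis (ETH).

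## 1. Introduction

Courcelle's theorem [Cou90] and its version for clique-width [CMR00] give fast algorithms for all MSO-definable problems on tree-like graphs. However, MSO cannot say that two sets have the same size, or that each vertex has a prescribed number of neighbors in a set. Such requirements are called *global* and *local cardinality constraints*, respectively.

Knop, Koutecký, Masařík and Toufar [KKMT19] combined both kinds in the logic $\mathsf{MSO}^{\mathsf{GL}}$. They proved that its model checking takes time $n^{f(\|\varphi\|,\tau)}$ on graphs of treewidth $\tau$, and that it is also XP for neighborhood diversity. For the fragment $\mathsf{MSO}^{\mathsf{GL}}_{\mathsf{lin}}$ with linear constraints, they obtained an FPT algorithm for neighborhood diversity. We ask how far these algorithms can be extended.

### 1.1. Related work

**Extended logics.** Local constraints are due to Szeider [Sze11], and the linear global fragment is due to Ganian and Obdržálek [GO13]. The closest result to our FPT algorithm is that of Gima and Otachi [GO24]: $\mathsf{MSO}^{\mathsf{GL}}_{\mathsf{lin}}$ is FPT for vertex integrity, a parameter incomparable with neighborhood diversity. The same problem is W[1]-hard for twin cover and for treedepth [KMT19, GO24]. These algorithms allow constraints only on free variables. Constraints on quantified variables are left as an open direction for neighborhood diversity in [KKMT19, Section 5].

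**Clique-width.** Gima [Gim26] gives an XP algorithm for global constraints on graphs of bounded clique-width. Dreier, Ganian and Hamm [DGH25] give approximation schemes and exact XP algorithms for a logic with restricted weight comparisons. Both papers also show that more liberal nesting leads to hardness.

Masařík, Olkowski and Zych-Pawlewicz [MOZ25] ask for an XP algorithm for fair $\mathsf{MSO}_1$ problems parameterized by clique-width. Theorem 1.1 provides one. The comparisons of [DGH25] also appear to express local constraints given by intervals, so we do not claim XP membership of the linear fragment as new. What Theorem 1.1 adds is arbitrary local constraints and an optimal exponent.

**Speeds of graph classes.** Balogh, Bollobás and Weinreich [BBW00, BBW05] discovered a jump at the Bell numbers in the possible growth rates of hereditary classes. The structure on both sides of the jump is described in [KL11, ACFL16, AB20]. We use these descriptions as they stand.

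### 1.2. Our contribution

Throughout, $\ell\ge1$ is the number of free set variables of $\varphi$, and $|I|$ is the length of the instance. Definitions are in Section 2. Our first result contains both XP theorems of [KKMT19].

**Theorem 1.1.** *Weighted $\mathsf{MSO}^{\mathsf{GL}}$ model checking on $n$-vertex graphs of clique-width $k$ can be solved in time $f(\|\varphi\|,k)\cdot n^{(9k+5)\ell}\cdot|I|^{O(1)}$ for a computable $f$. No decomposition is required. The same bound holds for the $\mathsf{MSO}_2$ version with $k=\operatorname{tw}(G)+2$.*

The exponent does not depend on the quantifiers of $\varphi$. Its dependence on the product $k\ell$ is necessary.

**Theorem 1.2.** *Assume ETH. There is $\varepsilon>0$ such that for all $k,\ell$ with $k\ell\ge2/\varepsilon$, model checking of $\mathsf{MSO}^{\mathsf{L}}_{\mathsf{lin}}$ has no $O(n^{\varepsilon k\ell})$ time algorithm. This holds for one first-order formula with $\ell$ free set variables, on graphs of treewidth at most $k+1$ and clique-width at most $k+3$.*

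For the FPT result we enlarge both the logic and the class of graphs. The logic $\mathsf{MSO}^{\mathsf Q}_{\mathsf{lin}}$ allows linear global and local constraints on quantified variables, at any depth. The *cell number* $\operatorname{cn}(G)$ is a convenient way to measure the $k$-uniform graphs of Korpelainen and Lozin [KL11]. It is bounded whenever neighborhood diversity or vertex integrity is bounded, and the converse fails.

**Theorem 1.3.** *Weighted $\mathsf{MSO}^{\mathsf Q}_{\mathsf{lin}}$ model checking is FPT parameterized by $\operatorname{cn}(G)$ and $\|\varphi\|$.*

Our main result is that this covers every tractable hereditary class.

**Theorem 1.4.** *Let $\mathcal C$ be a hereditary graph class.*

*(a) If $\mathcal C$ is below the Bell numbers, then weighted $\mathsf{MSO}^{\mathsf Q}_{\mathsf{lin}}$ model checking on $\mathcal C$ is FPT parameterized by $\|\varphi\|$.*

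*(b) Otherwise, $\mathsf{MSO}^{\mathsf G}_{\mathsf{lin}}$ model checking on $\mathcal C$ is W[1]-hard parameterized by $\|\varphi\|$. Moreover, some fixed $\mathsf{MSO}^{\mathsf Q}_{\mathsf{lin}}$ sentence is NP-hard to check on $\mathcal C$.*

*The reductions in (b) need no vertex labels, and their only constraints have the form $|Y|=|Y'|$. They run in polynomial time with polynomial advice. If $\mathcal C$ is finitely defined, they need no advice.*

**Corollary 1.5.** *Assume $\mathsf{W[1]}\not\subseteq\mathsf{FPT/poly}$, and let $\mathcal C$ be hereditary. For each of $\mathsf{MSO}^{\mathsf G}_{\mathsf{lin}}$, $\mathsf{MSO}^{\mathsf{GL}}_{\mathsf{lin}}$ and $\mathsf{MSO}^{\mathsf Q}_{\mathsf{lin}}$, model checking on $\mathcal C$ is FPT if and only if $\mathcal C$ has bounded cell number. For finitely defined $\mathcal C$, it suffices to assume $\mathsf{FPT}\ne\mathsf{W[1]}$.*

Finally, linearity is essential for quantified local constraints, even at neighborhood diversity one.

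**Theorem 1.6.** *If arbitrary local constraints may be applied to quantified variables, then some fixed sentence is NP-hard to check on complete graphs with one vertex label.*

| | [KKMT19], [GO24] | This paper |
|---|---|---|
| $\mathsf{MSO}^{\mathsf{GL}}$ | XP for treewidth and neighborhood diversity | $f\cdot n^{O(k\ell)}$ for clique-width, tight under ETH |
| $\mathsf{MSO}^{\mathsf{GL}}_{\mathsf{lin}}$ | FPT for neighborhood diversity and vertex integrity | FPT for cell number, hard on all other hereditary classes |
| Constraints on quantified variables | open for neighborhood diversity | FPT if linear, NP-hard on cliques if not |

## 2. Preliminaries

We write $[a,b]=\{a,\dots,b\}$ and $[b]=[1,b]$. Graphs are finite and simple, and $n=|V(G)|$. A graph may carry *labels*, that is, unary predicates mentioned in the formula.

### 2.1. MSO and its extensions

MSO means $\mathsf{MSO}_1$, with quantification over vertices and vertex sets. As in [KKMT19], $\mathsf{MSO}_2$ is MSO over the incidence graph, with a label marking the edges. The free variables of $\varphi$ are the set variables $X_1,\dots,X_\ell$.

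**Global cardinality constraints.** These are atoms $(|X_1|,\dots,|X_\ell|)\in R$. The relation $R$ is part of the input and has a polynomial-time membership test. The constraint is *linear* if $R$ is given by a linear inequality with rational coefficients.

**Local cardinality constraints.** A local constraint is a map $\alpha\colon V\to2^{[0,n]}$. A set $Y$ *obeys* $\alpha$ if $|N(v)\cap Y|\in\alpha(v)$ for every vertex $v$. The constraint is *linear* if each $\alpha(v)$ is an interval.

> **Weighted $\mathsf{MSO}^{\mathsf{GL}}$ Model Checking**
>
> **Input:** A graph $G$, a formula $\varphi$ with global constraints, local constraints $\alpha_1,\dots,\alpha_\ell$, and weights $w_1,\dots,w_\ell\colon V\to\mathbb Z$.
>
> **Task:** Among assignments that satisfy $\varphi$ and in which each $X_i$ obeys $\alpha_i$, find one minimizing $\sum_i\sum_{v\in X_i}w_i(v)$, or report that there is none.

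A superscript $\mathsf G$ or $\mathsf L$ alone allows only that kind of constraint. The subscript $\mathsf{lin}$ requires all constraints to be linear.

**Quantified constraints.** The logic $\mathsf{MSO}^{\mathsf Q}_{\mathsf{lin}}$ extends MSO by three kinds of atoms:

1. linear global constraints on the free variables, as above;
2. $a_1|Y_1|+\dots+a_j|Y_j|\le b$ for arbitrary, possibly quantified, set variables $Y_i$;
3. $\mathrm{obeys}_\alpha(Y)$ for an arbitrary set variable $Y$ and a linear local constraint $\alpha$.

In the second kind, the integers $a_i$ are written in the formula and count towards $\|\varphi\|$. The integers $b$ and the maps $\alpha$ are part of the input and do not count. This logic contains $\mathsf{MSO}^{\mathsf{GL}}_{\mathsf{lin}}$, via the formula $\varphi\wedge\bigwedge_i\mathrm{obeys}_{\alpha_i}(X_i)$.

**Pre-evaluations.** Following [GO13], a *pre-evaluation* $\beta$ assigns a truth value to each global constraint on the free variables. Substituting these values into $\varphi$ gives the formula $\beta(\varphi)$.

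**Types.** We use the standard composition theorem.

**Proposition 2.1** ([FV59, CMR00, Mak04]). *For each finite relational vocabulary and each $q$, there is a computable finite set of types, and each finite structure has a computable type in this set, such that the following hold.*

- *The type effectively determines which MSO sentences of quantifier rank at most $q$ are true.*
- *The type of a disjoint union is computable from the types of its two parts.*
- *If the relations are redefined by given quantifier-free formulas, the new type is computable from the old one.*

### 2.2. Clique-width and cell number

**Clique-width.** The clique-width $\operatorname{cw}(G)$ is the least number of colors needed to build $G$ from colored single vertices. The allowed operations are disjoint union, recoloring a color class, and adding all edges between two color classes.

Let $A$ be the adjacency matrix of $G$, and write $\overline U=V\setminus U$. A *layout* is a rooted binary tree whose leaves are the vertices of $G$. For a node $a$, let $V_a$ be the set of leaves below $a$. The *width* of the layout is the maximum rank over $\mathbb Q$ of the matrices $A[V_a,\overline{V_a}]$. The minimum width is the $\mathbb Q$-rank-width $\operatorname{rw}_{\mathbb Q}(G)$.

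**Proposition 2.2** ([OSV14]). *We have $\operatorname{rw}_{\mathbb Q}(G)\le\operatorname{cw}(G)$. If $\operatorname{rw}_{\mathbb Q}(G)\le k$, then a layout of width at most $3k+1$ can be found in time $2^{3k}n^{O(1)}$.*

We also have $\operatorname{rw}_{\mathbb Q}(G)\le\operatorname{tw}(G)+1$. To see this, take an optimal nice tree decomposition with empty root bag, and attach each vertex as a leaf to the node that forgets it. Then prune and suppress the superfluous nodes. For an inner node $a$, all nonzero columns of $A[V_a,\overline{V_a}]$ belong to the bag of $a$.

**Definition 2.3** (Cell number). A *$k$-cell decomposition* of $G$ consists of a coloring $\gamma\colon V\to[k]$, a symmetric relation $F\subseteq[k]^2$, and a partition of $V$ into *cells* of size at most $k$. We require that for all $u,v$ in different cells,
$$uv\in E\iff(\gamma(u),\gamma(v))\in F .$$
The least such $k$ is $\operatorname{cn}(G)$.

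Neighborhood diversity is the case of singleton cells, so $\operatorname{cn}(G)\le\operatorname{nd}(G)$.

Now suppose that $G$ has vertex integrity $t$. That is, for some set $S$, the size of $S$ plus the order of a largest component of $G-S$ is at most $t$. Give each vertex of $S$ its own cell and its own color. Use the components of $G-S$ as the other cells, and color their vertices by their neighborhoods in $S$. This shows $\operatorname{cn}(G)\le2^t+t$.

Complements of perfect matchings have cell number at most two, while both of the other parameters are unbounded on them.

### 2.3. Hereditary classes

A class is *hereditary* if it is closed under isomorphism and induced subgraphs. It is *finitely defined* if it has finitely many minimal forbidden induced subgraphs.

The Bell number $B_n=n^{(1-o(1))n}$ counts the partitions of $[n]$. A hereditary class is *above the Bell numbers* if it has at least $B_n$ graphs with vertex set $[n]$ for all large $n$. Otherwise it is *below* them.

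A graph is *$k$-uniform* if it is an induced subgraph of a graph of the following form. Take disjoint copies of one graph on $[k]$, and complement the adjacency between all copies of $i$ and all copies of $j$ for the pairs $(i,j)$ in a symmetric relation.

We also need two families of classes. The first consists of:

- $\mathcal K_1$, the disjoint unions of cliques.
- $\mathcal K_2,\dots,\mathcal K_5$, the graphs on $W\mathbin{\dot\cup}T$ in which each vertex of $T$ has at most one neighbor in $W$. There is one class for each of the four ways of requiring $W$ and $T$ to be a clique or an independent set.
- $\mathcal K_6$ and $\mathcal K_7$, the graphs on $W\mathbin{\dot\cup}T$ in which $T$ is independent and the neighborhoods of its vertices form a chain under inclusion. The set $W$ is independent in $\mathcal K_6$ and a clique in $\mathcal K_7$.

For the second family, let $H$ be a finite graph, with loops allowed, and let $\omega=\omega_1\omega_2\cdots$ be an infinite word over $V(H)$. For a finite set $U$ of positive integers, the graph $G_{\omega,H}(U)$ has vertex set $U$. Distinct $u,v$ are adjacent if exactly one of $|u-v|=1$ and $\omega_u\omega_v\in E(H)$ holds. These graphs form the class $\mathcal P(\omega,H)$. The word $\omega$ is *almost periodic* if each of its finite factors occurs in every sufficiently long factor.

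**Proposition 2.4.** *Let $\mathcal C$ be hereditary.*

1. *If $\mathcal C$ is below the Bell numbers, then for some $k$ all its graphs are $k$-uniform* ([AB20, Theorem A.5], based on [BBW00, KL11]).
2. *If $\mathcal C$ is above the Bell numbers, then it contains some $\mathcal K_i$, or the complements of all graphs in some $\mathcal K_i$, or a class $\mathcal P(\omega,H)$ with $\omega$ almost periodic. If $\mathcal C$ is finitely defined, then $\omega$ can be chosen periodic* ([BBW05, Theorem 20], [ACFL16, Theorems 3.10, 3.13 and 4.6]).

**Corollary 2.5.** *A hereditary class is below the Bell numbers if and only if it has bounded cell number.*

*Proof.* A $k$-uniform graph has a $k$-cell decomposition, which gives one direction. Conversely, a $k$-cell decomposition on $[n]$ has $m\ge n/k$ cells. The number of partitions of $[n]$ into $m$ parts is at most $m^n/m!\le e^nn^{(1-1/k)n}$. For fixed $k$, there are $2^{O(n)}$ choices for $m$, $\gamma$, $F$ and the edges inside cells. The total is less than $B_n$ for large $n$. ∎

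### 2.4. Parameterized complexity

FPT means time $f(k)|I|^{O(1)}$ and XP means time $|I|^{f(k)}$, for a parameter $k$ and a computable $f$. *Polynomial advice* is an extra string of polynomial length that depends only on $|I|$. The class FPT/poly is FPT with such advice. An algorithm for model checking on $\mathcal C$ has to be correct only on graphs from $\mathcal C$.

## 3. Hereditary Classes and the Cell Number

We first prove the negative results and then the algorithm.

### 3.1. Theorems 1.4(b) and 1.6: Hardness

The key step is to show that every class above the Bell numbers can store a list of unary numbers that one fixed formula reads back.

**Lemma 3.1.** *Let $\mathcal C$ be hereditary and above the Bell numbers. There is an MSO formula $\eta(x,y)$ with the following property. For all integers $d_1,\dots,d_m\ge2$ with $m\ge2$, there is an unlabeled graph $G\in\mathcal C$ on which $\eta$ defines an equivalence relation whose non-singleton classes have sizes exactly $d_1,\dots,d_m$.*

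*Given the $d_i$ in unary, $G$ can be computed in polynomial time with polynomial advice. No advice is needed if $\mathcal C$ is finitely defined.*

*Proof.* We follow the cases of Proposition 2.4(2).

**The classes $\mathcal K_i$ and their complements.** Let $\eta(x,y)$ say that $x$ and $y$ are twins, that is, $N(x)\setminus\{y\}=N(y)\setminus\{x\}$. This is an equivalence relation, and complementing the graph does not change it. So it suffices to treat $\mathcal K_1,\dots,\mathcal K_7$.

For $\mathcal K_1$, take disjoint cliques of sizes $d_1,\dots,d_m$.

For the other classes, let $W=\{z_1,\dots,z_m\}$ and $T=T_1\mathbin{\dot\cup}\cdots\mathbin{\dot\cup}T_m$ with $|T_i|=d_i$. Make each of $W$ and $T$ a clique or an independent set, as the class requires. For $\mathcal K_2,\dots,\mathcal K_5$, join $z_i$ to $T_i$. For $\mathcal K_6$ and $\mathcal K_7$, join $z_i$ to $T_j$ whenever $i\le j$.

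The vertices of each $T_i$ are twins. For $i<j$, the vertex $z_j$ distinguishes $T_i$ from $T_j$, and any vertex of $T_i$ distinguishes $z_i$ from $z_j$. It remains to compare $z_i$ with a vertex $t\in T$.

- If $T$ is independent, then $z_i$ has at least two neighbors in $T$. One of them differs from $t$ and is not adjacent to $t$.
- If $T$ is a clique, then $z_i$ has at least two non-neighbors in $T$. One of them differs from $t$ and is adjacent to $t$.

So the non-singleton twin classes are exactly $T_1,\dots,T_m$.

**The classes $\mathcal P(\omega,H)$.** Delete from $H$ all letters that do not occur in $\omega$. Every remaining letter occurs infinitely often. Fix a finite set $U_0$ of pairwise non-consecutive positions that contains 13 occurrences of each letter.

Obtain $U$ from $U_0$ by appending $m$ intervals of lengths $d_1,\dots,d_m$, leaving one unused position before each. Let $G=G_{\omega,H}(U)$, and let $P$ be the graph on $U$ that joins consecutive integers. The non-singleton components of $P$ have sizes $d_1,\dots,d_m$. Since connectivity is MSO-definable, it suffices to define $E(P)$ in $G$.

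We do this by comparing neighborhoods, as in [ACFL16, Section 2.2]; see also [Mäh25]. For $u\in U$, let
$$W_u=\{z\in U:\omega_u\omega_z\in E(H)\}.$$
The sets $N_G(u)$ and $W_u$ differ only within $\{u-1,u,u+1\}$.

Write $u\approx v$ if $\omega_u$ and $\omega_v$ have the same neighborhood in $H$. If $u\approx v$, then $W_u=W_v$. Otherwise $|W_u\triangle W_v|\ge13$, by the choice of $U_0$. Therefore
$$u\approx v\iff|N_G(u)\triangle N_G(v)|\le6,$$
which is a first-order condition.

The $\approx$-class of $v$ has at least 13 elements. It is contained in $W_u$ if $\omega_u\omega_v\in E(H)$, and it is disjoint from $W_u$ otherwise. So $u$ has at least ten neighbors in this class in the first case, and at most three in the second. Hence the relation $\omega_u\omega_v\in E(H)$ is first-order definable. On distinct vertices, $E(P)$ is the exclusive or of this relation and $E(G)$.

The construction reads only a prefix of $\omega$ of length $O(\sum_id_i)$, and this prefix is the advice. If $\omega$ is periodic, the prefix can be computed. ∎

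We call the non-singleton classes of $\eta$ *blocks*.

*Proof of Theorem 1.4(b).* For the first claim we reduce from Unary Bin Packing, as was done for twin cover in [KMT19]. This problem is W[1]-hard parameterized by the number $k$ of bins [JKMS13].

After discarding trivial instances, add items of size one until the total size is $k$ times the capacity. Then double all sizes. The question is now whether numbers $d_1,\dots,d_m\ge2$ can be split into $k$ groups of equal sum.

Apply Lemma 3.1. Let $\varphi(X_1,\dots,X_k)$ state that the $X_i$ partition the union of the blocks, that no block is split, and that $|X_1|=\dots=|X_k|$. This formula is satisfiable in $G$ exactly for yes-instances. Its size depends only on $k$ and $\mathcal C$.

For the second claim we reduce from 3-Coloring. Let $J$ be a graph on $[p]$ with $p\ge2$. Put
$$M=2p^2+1,\qquad s_i=2(iM+i^2)+1 .$$
The sum $s_i+s_j$ determines both $i+j$ and $i^2+j^2$, and hence it determines $\{i,j\}$. Apply Lemma 3.1 to the odd numbers $s_1,\dots,s_p$ together with the even numbers $s_i+s_j$ for $ij\in E(J)$.

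A block has odd size if and only if it cannot be split into two sets of equal size. So the blocks representing vertices of $J$ are definable. Two distinct odd blocks $Y,Y'$ represent adjacent vertices if and only if some block $Z$ satisfies $|Z|=|Y\cup Y'|$.

Consider the sentence stating that there are three sets such that every odd block lies in one of them, and no two adjacent odd blocks lie in the same one. It does not depend on $J$, and it holds in $G$ exactly when $J$ is 3-colorable. ∎

*Proof of Theorem 1.6.* We reduce from the NP-hard problem Set Splitting [GJ79]. Given $S_1,\dots,S_m\subseteq U$, it asks for a set $X$ that meets every $S_j$ and contains none of them.

Let $s_j=3(|U|+j)$. Take a clique on $U$ and $s_m+2$ further vertices, and label $U$. Choose sets $Y_j$ with $Y_j\cap U=S_j$ and $|Y_j|=s_j$. Define
$$\alpha(v)=\{s_j-1:v\in Y_j\}\cup\{s_j:v\notin Y_j\}.$$

Every $Y_j$ obeys $\alpha$. Conversely, suppose that $Y$ obeys $\alpha$. Since neither $0$ nor $n-1$ is an allowed value, $Y$ is neither empty nor the whole clique. So both $|Y|-1$ and $|Y|$ are allowed at some vertex. Considering residues modulo three gives $|Y|=s_j$ for some $j$. Each $v\in Y$ then has $s_j-1\in\alpha(v)$, so $v\in Y_j$. Hence $Y=Y_j$.

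The required sentence is
$$\exists X\,\forall Y\,\bigl(\mathrm{obeys}_\alpha(Y)\to(Y\cap U\cap X\ne\emptyset\ \wedge\ Y\cap U\not\subseteq X)\bigr).\qquad∎$$

### 3.2. Theorem 1.3: FPT algorithm for $\mathsf{MSO}^{\mathsf Q}_{\mathsf{lin}}$ on cell number

The algorithm finds a cell decomposition and replaces the local constraints by boundedly many inequalities. It then translates the formula into Presburger arithmetic and solves mixed integer programs with few integer variables.

#### 3.2.1. Finding the cells

**Lemma 3.2.** *In time $f(k)n^{O(1)}$ we can find a $k$-cell decomposition of $G$ or conclude that none exists.*

*Proof.* If $\operatorname{cn}(G)\le k$, then $\operatorname{cw}(G)\le2k$. Indeed, add the cells one at a time. Use $k$ temporary colors for the vertices of the current cell, and keep all earlier vertices colored by $\gamma$.

Try every relation $F$. A coloring $\gamma$ extends to a $k$-cell decomposition if and only if complementing the adjacencies between the color pairs in $F$ leaves no connected set of $k+1$ vertices. The components of the resulting graph then serve as cells.

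This is an MSO condition on the $k$ color classes. By [OS06, CMR00], in FPT time we can find a satisfying assignment, or conclude that there is none, or conclude that $\operatorname{cw}(G)>2k$. ∎

Trying $k=1,2,\dots$, we obtain a decomposition with $k=\operatorname{cn}(G)$. We fix it for the rest of this section.

#### 3.2.2. Removing local constraints

The next lemma adapts the truncation that [KKMT19] apply to classes of twins.

**Lemma 3.3.** *Let $\alpha$ be a linear local constraint. After adding $k(2k+1)^2$ labels to $G$, we can replace $\mathrm{obeys}_\alpha(Y)$ by an equivalent formula that uses only MSO and atoms of the second kind. Apart from its right-hand sides and the names of its labels, this formula depends only on $k$. The replacement takes polynomial time.*

*Proof.* For a color $c$, let $W_c=\{u:(c,\gamma(u))\in F\}$. If $\gamma(v)=c$, then $N(v)$ and $W_c$ agree outside the cell of $v$. So for every $Y$, the numbers $|N(v)\cap Y|$ and $|W_c\cap Y|$ differ by at most $k$. Hence the neighbor counts of two vertices of the same color differ by at most $2k$.

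Write $\alpha(v)=[l_v,u_v]$. Let $L_c$ be the maximum of $l_v$, and $U_c$ the minimum of $u_v$, over the vertices of color $c$. Unused colors are ignored. For $v$ of color $c$, put
$$\alpha'(v)=\bigl[\max(l_v,L_c-2k),\ \min(u_v,U_c+2k)\bigr]\subseteq\alpha(v).$$

Suppose that $Y$ obeys $\alpha$. Some vertex of color $c$ has count at least $L_c$, and some vertex of color $c$ has count at most $U_c$. So all counts in this color lie in $[L_c-2k,U_c+2k]$. Thus $Y$ obeys $\alpha$ if and only if it obeys $\alpha'$.

The endpoints of $\alpha'(v)$ are $L_c-i$ and $U_c+j$ for some $i,j\in[0,2k]$. Give $v$ the label $D_{c,i,j}$. Then $\mathrm{obeys}_\alpha(Y)$ is equivalent to
$$\bigwedge_{c,i,j}\ \forall x\in D_{c,i,j}\ \exists Z\ \bigl(Z=N(x)\cap Y\ \wedge\ L_c-i\le|Z|\le U_c+j\bigr).\qquad∎$$

#### 3.2.3. Patterns and signatures

A *$j$-pattern* is an isomorphism class of nonempty graphs with at most $k$ vertices, equipped with a coloring by $[k]$, the labels, and $j$ marked subsets. Let $\Theta_j$ be the finite set of $j$-patterns.

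Sets $Y_1,\dots,Y_j\subseteq V$ induce a $j$-pattern on each cell. Their *signature* is the vector $\mathbf s\in\mathbb N^{\Theta_j}$ that counts the cells of each pattern.

Counting isomorphic pieces is also the basis of [Lam12, GO24]. Those arguments cap the counts at a threshold, which fails once quantified sets can be compared in size. We keep the exact counts as arithmetic variables, in the manner of the decision procedure for Boolean algebra with Presburger arithmetic [FV59, KNR06].

**Lemma 3.4.** *Let $\psi(Y_1,\dots,Y_j)$ be built from MSO and atoms of the second kind, and regard the right-hand sides $\mathbf b$ of these atoms as variables. From $\psi$, $k$ and $F$ alone, one can compute a Presburger formula $\psi^*(\mathbf s,\mathbf b)$ such that*
$$G\models\psi(Y_1,\dots,Y_j)\iff\psi^*(\mathbf s,\mathbf b)$$
*whenever $\mathbf s$ is the signature of $Y_1,\dots,Y_j$.*

*Proof.* Replace vertex variables by set variables constrained to have size one. The atoms are then linear inequalities, inclusions $Y\subseteq Y'$, inclusions $Y\subseteq D$ in a label, and statements $E(Y,Y')$ that some edge joins $Y$ to $Y'$. We use induction on $\psi$. Let $Y^\theta$ denote the subset of the pattern $\theta$ marked by $Y$.

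For inequalities, substitute $|Y|=\sum_\theta|Y^\theta|\,s_\theta$.

An inclusion holds if and only if $s_\theta=0$ for every pattern $\theta$ that violates it.

The atom $E(Y,Y')$ holds if and only if one of the following finitely many conditions holds.

- Some $\theta$ with $s_\theta\ge1$ has an edge between $Y^\theta$ and $Y'^{\,\theta}$.
- Some vertices of $Y^\theta$ and $Y'^{\,\theta'}$ have colors forming a pair in $F$, and $s_\theta,s_{\theta'}\ge1$. If $\theta=\theta'$, we require $s_\theta\ge2$.

Boolean connectives are kept as they are.

Finally, let $\psi=\exists Y_{j+1}\,\chi$. For $\sigma\in\Theta_{j+1}$, let $\sigma^-\in\Theta_j$ be obtained by forgetting the last marked set. Define
$$\psi^*(\mathbf s,\mathbf b)=\exists\,\mathbf s'\in\mathbb N^{\Theta_{j+1}}\ \Bigl(\bigwedge_{\theta\in\Theta_j}\ \sum_{\sigma:\,\sigma^-=\theta}s'_\sigma=s_\theta\ \wedge\ \chi^*(\mathbf s',\mathbf b)\Bigr).$$
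Every choice of $Y_{j+1}$ gives a signature $\mathbf s'$ that satisfies these equations. Conversely, suppose that $\mathbf s'$ satisfies them. Divide the cells of each pattern $\theta$ into groups of sizes $s'_\sigma$, where $\sigma^-=\theta$. In each cell of the group of $\sigma$, choose a subset that gives it pattern $\sigma$. The union of these subsets is a set $Y_{j+1}$ yielding the signature $\mathbf s'$. The induction hypothesis for $\chi$ now gives the equivalence. ∎

#### 3.2.4. The mixed integer program

*Proof of Theorem 1.3.* Apply Lemma 3.2, and then apply Lemma 3.3 to each local atom. Try all pre-evaluations $\beta$ of the atoms of the first kind.

For each $\beta$, compute $\beta(\varphi)^*(\mathbf s,\mathbf b)$ by Lemma 3.4. Presburger arithmetic has effective quantifier elimination [Coo72]. So we can rewrite this formula as a disjunction of systems of linear inequalities and congruences with constant moduli. This step never uses the values of $\mathbf b$. Its running time and output size are therefore bounded by a computable function of $k$ and $\|\varphi\|$.

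Fix one system and substitute the input values for $\mathbf b$. Write each congruence as an equation with one new integer variable. For each atom of the first kind, add its inequality or the negation, as $\beta$ prescribes, using $|X_i|=\sum_\theta|X_i^\theta|s_\theta$. After clearing denominators, the negation of "$\le b$" is "$\ge b+1$".

It remains to realize $\mathbf s$ at minimum weight. For a cell $Z$ and an $\ell$-tuple $\mathbf Y$ of subsets of $Z$, let $\theta(Z,\mathbf Y)$ be the induced pattern and let $w(Z,\mathbf Y)$ be the weight of $\mathbf Y$. Introduce a real variable $x_{Z,\mathbf Y}\ge0$ and the constraints
$$\sum_{\mathbf Y}x_{Z,\mathbf Y}=1\quad\text{for each cell }Z,\qquad\sum_{(Z,\mathbf Y):\,\theta(Z,\mathbf Y)=\theta}x_{Z,\mathbf Y}=s_\theta\quad\text{for each }\theta\in\Theta_\ell.\tag{1}$$
We minimize $\sum w(Z,\mathbf Y)\,x_{Z,\mathbf Y}$.

Integral solutions of (1) correspond exactly to assignments with signature $\mathbf s$. Each variable $x_{Z,\mathbf Y}$ occurs in one equation of each of the two families. So the matrix of these variables is the incidence matrix of a bipartite multigraph, and it is totally unimodular. Thus, for every feasible integral $\mathbf s$, an optimal $\mathbf x$ can be chosen integral and found in polynomial time. This use of continuous variables follows Bredereck et al. [BFN+20].

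Only $\mathbf s$ and the variables for the congruences have to be integral. Their number is bounded in terms of $k$ and $\|\varphi\|$, and there are at most $2^{k\ell}n$ real variables. Mixed integer programming is FPT in the number of integer variables [Len83, Section 5]. The optimum is an integer of polynomial bit length, so binary search finds it. We return the best assignment over all pre-evaluations and all systems. ∎

Theorem 1.4(a) follows from Theorem 1.3 and Corollary 2.5. Corollary 1.5 follows from Theorem 1.4 and Corollary 2.5.

## 4. Theorem 1.1: XP algorithm for $\mathsf{MSO}^{\mathsf{GL}}$ on bounded clique-width

A partial solution cannot store the neighbor counts of all its vertices. Instead, we guess the contribution that will come from outside and check each vertex immediately, at its leaf. Such expectations were used for locally checkable problems by Bui-Xuan, Telle and Vatshelle [BTV13], and were combined with rank over $\mathbb Q$ in [OSV14]. We use them with exact counts and combine them with MSO types.

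Identify an assignment with a matrix $x\in\{0,1\}^{V\times\ell}$. Row $v$ of $Ax$ is then $(|N(v)\cap X_i|)_{i\in[\ell]}$. We solve a more general problem, in which each vertex has a polynomial-time computable function
$$\mathrm{cost}_v\colon\{0,1\}^\ell\times[0,n]^\ell\to\mathbb Z\cup\{\infty\}.$$

**Theorem 4.1.** *Given a layout of width $r$ and an $\mathsf{MSO}^{\mathsf G}$ formula $\varphi$, a satisfying assignment minimizing $\sum_v\mathrm{cost}_v(x_v,(Ax)_v)$ can be found in time $f(\|\varphi\|,r)\cdot n^{(3r+2)\ell}\cdot|I|^{O(1)}$.*

*Proof of Theorem 1.1.* Let $\mathrm{cost}_v(y,d)=\sum_iw_i(v)y_i$ if $d_i\in\alpha_i(v)$ for all $i$, and let it be $\infty$ otherwise. Compute a layout of width $r\le3k+1$ by Proposition 2.2, and apply Theorem 4.1.

For $\mathsf{MSO}_2$, apply the same algorithm to the incidence graph. If $\tau=\operatorname{tw}(G)$, this graph has at most $(\tau+1)n$ vertices and treewidth at most $\tau+1$. Its $\mathbb Q$-rank-width is therefore at most $\tau+2$. ∎

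### 4.1. Proof of Theorem 4.1

For a node $a$ of the layout, define
$$\mathrm{Out}_a=\{A[\overline{V_a},V_a]\,y:y\in\{0,1\}^{V_a\times\ell}\},\qquad\mathrm{In}_a=\{A[V_a,\overline{V_a}]\,z:z\in\{0,1\}^{\overline{V_a}\times\ell}\}.$$

**Lemma 4.2.** *Both sets have at most $(n+1)^{r\ell}$ elements and can be listed in time $f(r,\ell)\,n^{r\ell+O(1)}$.*

*Proof.* Let $M$ be either of the two submatrices of $A$. Choose at most $r$ rows that span its row space. The corresponding rows of $My$ determine all of $My$, and their entries lie in $[0,n]$. This proves the bound.

To list the set, allow the rows of $y$ to become nonzero one at a time, removing duplicate products after each step. Every intermediate list is a subset of the final one. ∎

**Types.** The rows of $A[V_a,\overline{V_a}]$ are 0/1 vectors, and each is determined by its entries in at most $r$ spanning columns. So the vertices of $V_a$ have at most $2^r$ different neighborhoods outside $V_a$. Mark these classes by $2^r$ unary predicates, called *ports*.

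The *type* of $y\in\{0,1\}^{V_a\times\ell}$ is the type of $G[V_a]$ with its labels, its ports, and the sets given by $y$. We take $q$ in Proposition 2.1 to be the quantifier rank of $\varphi$.

Let $a$ have children $b$ and $c$. Adjacency between $V_b$ and $V_c$ depends only on the ports at $b$ and $c$. The port of a vertex at $a$ depends only on its port at the child containing it. So the structure at $a$ arises from those at $b$ and $c$ by a disjoint union, with the two sets of ports kept apart, followed by a quantifier-free redefinition. By Proposition 2.1, its type is a computable function $t_b\otimes_at_c$ of the two types.

**The table.** Let $t$ be a type, $\mathbf m\in[0,n]^\ell$, $p\in\mathrm{Out}_a$ and $h\in\mathrm{In}_a$. Define $D_a(t,\mathbf m,p,h)$ as the minimum of
$$\sum_{v\in V_a}\mathrm{cost}_v\bigl(y_v,\ (A[V_a,V_a]\,y)_v+h_v\bigr)$$
over all $y$ that have type $t$, column sums $\mathbf m$, and $A[\overline{V_a},V_a]\,y=p$. An empty minimum is $\infty$.

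**Leaves.** For each $h$, try all $2^\ell$ choices of $y$.

**Inner nodes.** Let $a$ have children $b$ and $c$. Go through all triples $(t_b,\mathbf m_b,p_b)$ and $(t_c,\mathbf m_c,p_c)$, and all $h\in\mathrm{In}_a$. Restricting matrices to the indicated rows, put
$$h_b=h|_{V_b}+p_c|_{V_b},\qquad h_c=h|_{V_c}+p_b|_{V_c},\qquad p=p_b|_{\overline{V_a}}+p_c|_{\overline{V_a}}.$$
Since $\overline{V_b}=\overline{V_a}\mathbin{\dot\cup}V_c$, we have $h_b\in\mathrm{In}_b$. Likewise $h_c\in\mathrm{In}_c$ and $p\in\mathrm{Out}_a$. Take
$$D_b(t_b,\mathbf m_b,p_b,h_b)+D_c(t_c,\mathbf m_c,p_c,h_c)$$
as a candidate for $D_a(t_b\otimes_at_c,\ \mathbf m_b+\mathbf m_c,\ p,\ h)$, and keep the smallest candidate for each entry.

To verify this rule, note that assignments $y$ on $V_a$ are exactly the pairs $(y_b,y_c)$ of assignments on $V_b$ and $V_c$. If the two parts have the triples above, then $y$ has type $t_b\otimes_at_c$, column sums $\mathbf m_b+\mathbf m_c$, and outgoing matrix $p$. For $v\in V_b$ we have
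$$(A[V_a,V_a]\,y)_v+h_v=(A[V_b,V_b]\,y_b)_v+(h_b)_v,$$
and symmetrically for $v\in V_c$. So the cost of $y$ under $h$ is the cost of $y_b$ under $h_b$ plus the cost of $y_c$ under $h_c$. Once the two triples and $h$ are fixed, the two parts can be minimized independently.

**The root.** Here $h=0$ and $p$ is the empty matrix. The vector $\mathbf m$ determines the truth values $\beta$ of the global constraints. The type $t$ determines whether $\beta(\varphi)$ holds. Take the smallest entry for which it does, and recover an assignment by backtracking.

At each of the $O(n)$ nodes we consider at most $f(\|\varphi\|,r)(n+1)^{2\ell}(n+1)^{3r\ell}$ combinations. This gives the stated running time. ∎

### 4.2. Applications

**Local constraints.** A fair vertex problem minimizes $\max_v|N(v)\cap X|$ over the sets $X$ satisfying $\varphi(X)$. Trying $\alpha(v)=[0,u]$ for each $u$ solves it in time $f(\|\varphi\|,k)\,n^{O(k)}$ on clique-width $k$. Since $\mathrm{cost}_v$ also sees whether $v\in X_i$, Theorem 4.1 covers the conditional constraints of [KKMT19] as well.

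**Counting edges.** Let the $X_i$ form a partition, and charge each vertex for its neighbors in other parts. The total cost is twice the size of the cut. So Balanced Partitioning fits Theorem 4.1 without edge set variables.

**Quantified constraints.** A nonempty set $X$ is *secure* if $|N[Y]\cap X|\ge|N[Y]\setminus X|$ for all $Y\subseteq X$. This is an $\mathsf{MSO}^{\mathsf Q}_{\mathsf{lin}}$ formula. By Theorem 1.3, finding a secure set of minimum weight is FPT for cell number.

### 4.3. Theorem 1.2: The exponent is optimal

*Proof of Theorem 1.2.* Consider Exact Cover on a universe of size $N$ in which every element lies in at most three sets. This problem contains Positive 1-in-3 SAT, with clauses as elements. By the sparsification lemma [IPZ01] and the linear-size reduction from 3-SAT [Sch78], ETH gives $\delta>0$ such that it has no $O(2^{\delta N})$ time algorithm. Put $\varepsilon=\delta/4$, and fix $k,\ell$ with $k\ell\ge2/\varepsilon$.

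**Description of the reduction.** Split the universe into groups $U_{j,i}$, for $j\in[k]$ and $i\in[\ell]$, each of size at most $\lceil N/(k\ell)\rceil$. Number the elements of each group by $\pi(u)=0,1,\dots$. For each set $S$ of the instance, put
$$a_{S,j,i}=\sum_{u\in S\cap U_{j,i}}4^{\pi(u)},\qquad b_{j,i}=\sum_{u\in U_{j,i}}4^{\pi(u)}.$$
No carries occur in base four. So a subfamily $\mathcal S$ is an exact cover if and only if
$$\sum_{S\in\mathcal S}a_{S,j,i}=b_{j,i}\quad\text{for all }j,i.\tag{2}$$

Create $k$ *hubs* $h_1,\dots,h_k$, and put each in a triangle with two new vertices. For each $S$, create a *center* and, for all $j,i$, create $a_{S,j,i}$ *tokens* of kind $(j,i)$. Each such token is adjacent to the center of $S$, to $h_j$, and to a private pendant *guard*. The center, tokens and guards of $S$ form a tree $T_S$. The only triangles are those at the hubs.

Set $\alpha_i(h_j)=\{b_{j,i}\}$. For the guard $g$ of a token of kind $(j,i)$, set $\alpha_{i'}(g)=\{0\}$ for all $i'\ne i$. All other constraints are $[0,n]$.

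The formula makes two statements about $X=X_1\cup\dots\cup X_\ell$. First, $X$ contains no vertex of a triangle. Second, if neither end of an edge lies in a triangle, then $X$ contains both ends or neither.

**Correctness of the reduction.** The formula holds exactly when $X$ is the union of the trees $T_S$ over some subfamily $\mathcal S$. The guards force each selected token of kind $(j,i)$ to lie in $X_i$ and in no other set. So the constraints at the hubs are exactly (2).

Conversely, given an exact cover, put each token of kind $(j,i)$ in its trees into $X_i$. Put the centers and guards of these trees into $X_1$. All constraints then hold.

**Width and size.** Deleting the hubs leaves a forest, so the treewidth is at most $k+1$. For clique-width, use $k$ colors to record the hub of each token, one color for finished vertices, and two temporary colors. Build each tree $T_S$ separately, take the union, and attach the triangles one at a time. So the clique-width is at most $k+3$.

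For fixed $k$ and $\ell$, the graph has $n=O(N\cdot4^{N/(k\ell)})$ vertices. It can be built in time $O(n^2)$, which is $O(n^{\varepsilon k\ell})$. An $O(n^{\varepsilon k\ell})$ time algorithm would therefore solve Exact Cover in time $N^{O(1)}2^{\delta N/2}$, a contradiction. ∎

## 5. Conclusions

**Limits of the linear logic.** Let $p$ be any graph parameter that does not increase on induced subgraphs, so that each class $\{G:p(G)\le k\}$ is hereditary. Under the assumption of Corollary 1.5, if $\mathsf{MSO}^{\mathsf{GL}}_{\mathsf{lin}}$ is FPT for $p$ and $\|\varphi\|$, then the cell number is bounded by a function of $p$. The advice in Theorem 1.4(b) is used only to supply prefixes of the word $\omega$, which need not be computable. We do not know whether it can be avoided.

**Other fragments and running times.** The threshold is different for local constraints alone. On linear forests, which are above the Bell numbers, they can be written in MSO with labels. A dichotomy for $\mathsf{MSO}^{\mathsf L}_{\mathsf{lin}}$ remains open. So do the best constant in the exponent of Theorem 1.1 and the best dependence on the formula in Theorem 1.3.
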